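# A short proof of Fargues' categorical conjecture for tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zou's theorem that the categorical local Langlands conjecture of Fargues and Scholze holds for every torus, integrally and t-exactly. Let $G$ be the group of points of the torus on the Fargues–Fontaine curve with one point removed. We show that the scheme of framed L-parameters is the character scheme of $G$. Both sides of the conjecture then become the derived category of graded smooth $G$-modules, and the Hecke operators shift the grading.

## 1. Introduction

Let $E$ be a non-archimedean local field of either characteristic, with residue field $\mathbb F_q$ of characteristic $p$ and Weil group $W$. Let $\ell\ne p$ be a prime and $\Lambda$ any $\mathbb Z_\ell$-algebra. Let $T$ be a torus over $E$, split by a finite Galois extension $F/E$ with group $Q$. Put

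$$L=X_*(T)=X^*(\widehat T),\qquad \mathrm{Par}=[Z^1(W,\widehat T)_\Lambda/\widehat T],\qquad \mathcal D=D_{\rm lis}(\mathrm{Bun}_T,\Lambda).$$

Fargues and Scholze [FS] define the spectral action $*$ of $\mathrm{Perf}(\mathrm{Par})$ on $\mathcal D$. The Whittaker sheaf $\mathrm{Wh}\in\mathcal D$ is the representation $C_c^\infty(T(E),\Lambda)$, placed on the component of the trivial bundle. Write $D(\mathrm{Par})$ for the quasi-coherent derived $\infty$-category and $\mathrm{Perf}^{\rm qc}(\mathrm{Par})$ for the perfect complexes with quasi-compact support.

**Theorem** (Zou [Z1]). *The functor $\Phi(M)=M*\mathrm{Wh}$ is a $\mathrm{Perf}(\mathrm{Par})$-linear equivalence of stable $\infty$-categories*

$$\mathrm{Perf}^{\rm qc}(\mathrm{Par})\xrightarrow{\ \sim\ }\mathcal D^\omega .$$

*Its ind-extension is a t-exact equivalence $D(\mathrm{Par})\simeq\mathcal D$ that sends $\mathcal O$ to $\mathrm{Wh}$.*

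The nilpotent cone of a torus is zero, and a bounded coherent complex has singular support in the zero section exactly when it is perfect [FS, VIII.2.9]. So for $\Lambda=\mathbb Z_\ell$ the source is $D^{b,\rm qc}_{\rm coh,Nilp}(\mathrm{Par})$, as in the conjecture.

### Previous proofs

Zou starts from Langlands' isomorphism $H_1(W_{F/E},L)\cong T(E)$ [La] and develops condensed group homology to make it topological. He deduces that $\mathrm{Par}$ is a gerbe over the character scheme of $T(E)$ and decomposes sheaves on this gerbe by weight. He then proves, for all reductive groups, that the spectral action is compatible with this grading and with excursion operators. He concludes with the computation of excursion operators for tori in [FS, IX.6.4–5].

Dillery and Eteve [DE] extend the theorem to bundles on the Kaletha gerbe, following Zou's argument. Fu [Fu] proves the analogue for the stack of isocrystals. He uses Tate–Nakayama theory and duality of Picard stacks, and his functor is a Fourier–Mukai transform rather than the spectral action. For $H^1(E,T)=0$, Zou [Z2] gives a monoidal equivalence by splitting the gerbe of [Z1], and he remarks that resolutions by induced tori would extend it to all tori.

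### What is new

The theorem is Zou's, and our contribution is the proof. We replace $T(E)$ by the larger group $G=T(B_e)$, where $\operatorname{Spec}B_e$ is the Fargues–Fontaine curve minus a point. The Weil group acts on meromorphic sections of $T$-bundles, which gives a cocycle $c\colon W\times L\to G$. We show that $c$ is the universal L-parameter (Proposition 2), so that

$$Z^1(W,\widehat T)=\operatorname{Hom}_{\rm sm}(G,\mathbb G_m).$$

The same cocycle is, directly from its definition, the Weil action on the Hecke operators.

Passing to $G$ has two advantages. First, $T\mapsto T(B_e)$ is exact, whereas $T\mapsto T(E)$ is not, so the reduction to induced tori takes a few lines. Second, $G$ is generated by the values of $c$. Hence the Weil action on Hecke operators with one leg determines how all functions act, on all components at once.

We use no group homology, gerbes, excursion operators or Tate–Nakayama theory. We also do not use [FS, IX.6.4–5] or Langlands' theorem for tori; the latter comes out as a by-product.

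Several ingredients are borrowed. Resolving a torus by induced tori is Kottwitz's method [Ko], also used in [FS, IX.6.4]. Lemma 1 is a case of the uniformization theorem of Fargues and Anschütz [Fa2, An]. The link between Hecke operators for $\mathbb G_m$ and Lubin–Tate theory is due to Fargues [Fa1]. A related description of modifications of $T$-bundles appears in [DHKZ, §3.2].

## 2. Background

Let $C$ be the completed algebraic closure of $E$, let $k=\overline{\mathbb F}_q$, and put $S=\operatorname{Spa}C^\flat$. An element $w\in W$ inducing $\mathrm{Frob}_q^n$ on $k$ acts $k$-linearly on $C^\flat$ by $w\circ\mathrm{Frob}_q^{-n}$. With this action, $\mathrm{Div}^1=[S/W]$ [FS, IV.7].

Let $X$ be the schematic Fargues–Fontaine curve of $S$. It is a Dedekind scheme with $\Gamma(X,\mathcal O)=E$, and it has the same bundles as the adic curve. The untilt $C$ defines a closed point $x$, and we put $U=X\setminus\{x\}=\operatorname{Spec}B_e$. The group $W$ acts on $X$ over $E$, fixes $x$, and acts on the residue field $C$ in the usual way.

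We use four foundational facts. All of them also underlie [Z1].

**(A) Bundles and sheaves** [FS, III.2.2, III.4.5, VII.7.1]. The functor from $T$-isocrystals over $k$ to $T$-bundles on $X$ is an equivalence of groupoids, and $\mathrm{Bun}_T=\coprod_{b\in B(T)}[\operatorname{Spd}k/\underline{T(E)}]$. Taking stalks identifies $\mathcal D$ with the product over $b$ of the derived categories of smooth $T(E)$-representations. This gives $\mathcal D$ its t-structure.

In particular, every $T$-bundle on $X$ is canonically defined over $\operatorname{Spd}k$, and hence is $W$-equivariant. This structure is respected by all isomorphisms, by tensor products, and by pushout along homomorphisms of tori.

**(B) Line bundles and Lubin–Tate theory** [FF], [FS, II.2], [LT]. The scheme $X_F=X\otimes_EF$ is the curve for $F$. Its closed points have degree one, principal divisors have degree zero, and $\mathcal O(1)$ generates its Picard group.

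Let $x_1\in X_F$ be the point over $x$ given by $F\subset C$, and fix a uniformizer $\pi$ of $F$. The Lubin–Tate period $t_F$ is a section of $\mathcal O(1)$ with divisor $x_1$. For $h\in W_F$ of Frobenius degree $n$,

$$h\,t_F=r(h)\,t_F,\qquad r(h)=\chi_{\rm LT}(h)\,\pi^{-n},$$

where $\chi_{\rm LT}$ is the Lubin–Tate character. The map $r$ is the reciprocity map. It induces a topological isomorphism $W_F^{\rm ab}\cong F^\times$ and takes wild inertia onto $1+\mathfrak m_F$.

**(C) Hecke operators** [FS, VI.11, IX.2]. Let $V=\bigoplus_{\lambda\in L}V_\lambda$ be a representation of $\widehat T\rtimes Q$ on a finite projective $\Lambda$-module. To form $T_VA$, one pulls $A$ back to the Hecke stack, tensors with the Satake sheaf $\mathcal S_V$, and pushes forward to $\mathrm{Bun}_T\times\mathrm{Div}^1$. The result is viewed as an object of $\mathcal D$ with a $W$-action.

For a torus, the modifications of a bundle at $x$ are classified by their type $\lambda\in L$, and the support of $\mathcal S_V$ is finite étale over $\mathrm{Bun}_T\times\mathrm{Div}^1$. The stalk of $\mathcal S_V$ at a modification of type $\lambda$ is $V_\lambda$, and $w\in W$ acts by $w\colon V_\lambda\to V_{w\lambda}$. The isomorphism $T_VT_{V'}\cong T_{V\otimes V'}$ comes from composing modifications.

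The two sign conventions for the type are exchanged by the automorphism $\mathcal E\mapsto\mathcal E^{-1}$ of $\mathrm{Bun}_T$. It preserves $\mathrm{Wh}$ and the t-structure, so we may use either convention.

**(D) Parameters and the spectral action** [FS, VIII.1, X.0.1]. An $R$-point of $Z^1(W,\widehat T)$ is a 1-cocycle $\rho\colon W\to\widehat T(R)$ whose coordinates, on each compact subset of $W$, are continuous maps into finitely generated $\mathbb Z_\ell$-submodules of $R$. Such a $\rho$ is trivial on an open subgroup of wild inertia.

A representation $V$ of $\widehat T$ gives a vector bundle $\mathcal O(V)$ on $\mathrm{Par}$. If $V$ is a representation of $\widehat T\rtimes Q$, then $w\in W$ acts on $\mathcal O(V)$ by $\rho(w)\rtimes w$. The spectral action is a $\Lambda$-linear exact action on $\mathcal D^\omega$, extended to $\mathcal D$ by colimits. We need only its two defining properties.

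- **(D1)** For $V\in\operatorname{Rep}(\widehat T\rtimes Q)$ there are $W$-equivariant isomorphisms $\mathcal O(V)*A\cong T_VA$. They are natural in $V$ and $A$, monoidal, and $\operatorname{Rep}(Q)$-linear.
- **(D2)** For compact $A$, the functor $M\mapsto M*A$ factors through restriction to a quasi-compact open substack of $\mathrm{Par}$.

In [FS] a square root of $q$ is adjoined to remove a twist on root groups. A torus has no roots, so the action is defined over $\mathbb Z_\ell$, as noted in [Z1]. It is defined over $\Lambda$ by extension of scalars.

## 3. Sheaves on $\mathrm{Bun}_T$ as graded modules

The completed local ring $B_{\rm dR}^+$ of $X$ at $x$ has residue field $C$. By Hensel's lemma it contains the separable closure of $E$, compatibly with $W$. So $T$ splits over it, and the valuation gives a $W$-equivariant isomorphism $T(B_{\rm dR})/T(B_{\rm dR}^+)=L$.

Consequently, a section $t$ over $U$ of a $T$-bundle on $X$ has an *order* $\operatorname{ord}(t)\in L$, computed in any trivialization over $B^+_{\rm dR}$. We say that a modification has type $\lambda$ if it raises orders by $\lambda$.

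Put $G=T(U)$. Since $T(X)=T(E)$, we have an exact sequence

$$1\to T(E)\to G\xrightarrow{\ \operatorname{ord}\ }L .$$

We topologize $G$ so that $T(E)$ is an open subgroup.

A surjection $\mathbb Z[Q]^m\to L$ gives an exact sequence of tori split by $F$:

$$1\to T''\to T'\to T\to1,\qquad T'=(\operatorname{Res}_{F/E}\mathbb G_m)^m. \tag{1}$$

**Lemma 1.** *Every $T$-torsor on $U$ is trivial.*

*Proof.* The torsor is trivial over $B_{\rm dR}$ by Hilbert 90, so it extends to $X$ by Beauville–Laszlo gluing [BL]. By (A), the extension comes from some $b\in T(\breve E)$. Tori over $\breve E$ have trivial $H^1$ [Se, X §7], so $b$ lifts to $T'(\breve E)$. The torsor is therefore pushed out from a $T'$-bundle on $X$, that is, from $m$ line bundles on $X_F$. By (B), these are trivialized over $U_F$ by powers of $t_F$. ∎

By gluing, for each $\mu\in L$ there is a $T$-bundle $\mathcal E_\mu$ with a section $t_\mu$ over $U$ of order $\mu$. The pair is unique up to unique isomorphism. For $g\in G$, let

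$$[g]\colon\mathcal E_\mu\to\mathcal E_{\mu+\operatorname{ord}g}$$

be the isomorphism that takes $g\,t_\mu$ to $t_{\mu+\operatorname{ord}g}$. Then $[gg']=[g][g']$, and every isomorphism $\mathcal E_\mu\to\mathcal E_\nu$ equals $[g]$ for exactly one $g$. By Lemma 1, every bundle is isomorphic to some $\mathcal E_\mu$. Thus the groupoid of $T$-bundles on $X$ is $[L/G]$.

Let $\mathcal A$ be the category of graded $\Lambda$-modules $A=\bigoplus_{\mu\in L}A_\mu$ with a smooth $G$-action such that $gA_\mu=A_{\mu+\operatorname{ord}g}$. By (A), taking stalks at the $\mathcal E_\mu$ identifies the heart of $\mathcal D$ with $\mathcal A$, and

$$\mathcal D=D(\mathcal A).$$

Under this identification $\mathrm{Wh}=C_c^\infty(G,\Lambda)$, with the functions supported on $\operatorname{ord}^{-1}(\mu)$ in degree $\mu$. Indeed, the part of degree $\mu$ vanishes unless $\mathcal E_\mu$ is trivial, and the part of degree $0$ is $C_c^\infty(T(E),\Lambda)$.

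Define shifts by $A(\lambda)_\mu=A_{\mu+\lambda}$. From now on $K$ runs over the open pro-$p$ subgroups of $T(E)$. Averaging over $K$ defines an idempotent $e_K$ on smooth modules, because $p$ is invertible in $\Lambda$. Put $P_K=\Lambda[G/K]$, graded by $\operatorname{ord}$. Then

$$\operatorname{Hom}(P_K(\lambda),A)=e_KA_{-\lambda}.$$

These functors are exact, commute with direct sums, and jointly detect zero. So the $P_K(\lambda)$ are projective in $\mathcal A$ and form a set of compact generators of $\mathcal D$.

## 4. The universal cocycle

Let $t$ be a section over $U$ of a $T$-bundle, of order $\lambda$. For $w\in W$, define $c(w,\lambda)\in G$ by

$$w\,t=c(w,\lambda)\,t .$$

This depends only on $w$ and $\lambda$, because the bundle with its section is unique up to isomorphism and isomorphisms are $W$-equivariant. It is functorial in $T$.

The section $wt$ has order $w\lambda$, and orders add under tensor products. Hence $\operatorname{ord}c(w,\lambda)=w\lambda-\lambda$, and

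$$c(w,\lambda+\mu)=c(w,\lambda)\,c(w,\mu),\qquad c(ww',\lambda)=c(w,w'\lambda)\,c(w',\lambda). \tag{2}$$

For an abelian group $N$, let $Z(L,N)$ be the set of locally constant maps $z\colon W\times L\to N$ that satisfy the identities (2). Let $\operatorname{Hom}_{\rm sm}(G,N)$ be the set of homomorphisms with open kernel.

**Proposition 2.** *The map $c$ is continuous and its values generate $G$. For every abelian group $N$, the map $\chi\mapsto\chi\circ c$ is a bijection*

$$\operatorname{Hom}_{\rm sm}(G,N)\xrightarrow{\ \sim\ }Z(L,N).$$

*Proof.* *Step 1: $T=\operatorname{Res}_{F/E}\mathbb G_m$.* Here $G=\mathcal O(U_F)^\times$. The lattice $L$ is free on the points $x_1,\dots,x_d$ of $X_F$ over $x$, and $\operatorname{ord}$ is the divisor map. The group $W$ permutes the $x_i$ transitively, and the stabilizer of $x_1$ is $W_F$. Choose $w_i\in W$ with $w_ix_1=x_i$ and $w_1=1$.

The functions $c(w_i,x_1)$ for $i\ge2$ have divisors $x_i-x_1$, which form a basis of the degree-zero part of $L$. Therefore

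$$G=F^\times\times\prod_{i\ge2}c(w_i,x_1)^{\mathbb Z}.$$

Computing with $t=t_F$ gives $c(h,x_1)=r(h)$ for $h\in W_F$. Since $r$ is surjective, the values of $c$ generate $G$.

Given $w$ and $i$, write $ww_i=w_jh$ with $h\in W_F$. Any map $z$ satisfying (2) obeys

$$z(w,x_i)=z(w_j,x_1)\,z(h,x_1)\,z(w_i,x_1)^{-1}. \tag{3}$$

Taking $z=c$ shows that $c$ is continuous.

Now let $z\in Z(L,N)$. Then $z(-,x_1)$ restricts to a smooth homomorphism $W_F\to N$, which factors uniquely through $r$ by (B). So there is a unique smooth $\chi\colon G\to N$ such that $\chi\circ c$ and $z$ agree at all $(h,x_1)$ and all $(w_i,x_1)$. By (3) and additivity, they agree everywhere.

*Step 2: general $T$.* The proposition passes to finite products, so it holds for the torus $T'$ in (1). By Lemma 1 applied to $T''$, the sequence

$$1\to G''\to G'\to G\to1$$

of $U$-points is exact. The map $G'\to G$ is continuous, and it is open because $T'\to T$ is smooth.

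Since $c$ is functorial and both $L'\to L$ and $G'\to G$ are surjective, continuity and generation pass from $T'$ to $T$. They therefore hold for all tori, including $T''$. Generation shows that $\chi\mapsto\chi\circ c$ is injective.

Let $z\in Z(L,N)$. Its pullback to $W\times L'$ equals $\chi'\circ c'$ for a smooth homomorphism $\chi'\colon G'\to N$. This pullback is trivial on $W\times L''$, so $\chi'$ kills the generators of $G''$. Hence $\chi'$ descends to a homomorphism $\chi\colon G\to N$ with $\chi\circ c=z$. It is smooth because $G'\to G$ is open. ∎

Ordinary 1-cocycles $\rho\colon W\to\operatorname{Hom}(L,N)$ correspond bijectively to maps $z$ satisfying (2), by the rule

$$z(w,\lambda)=\langle\rho(w),w\lambda\rangle. \tag{4}$$

Conjugating $\rho$ by $y\in\operatorname{Hom}(L,N)$ multiplies $z(w,\lambda)$ by $\langle y,w\lambda-\lambda\rangle$. In terms of Proposition 2, it multiplies $\chi$ by $y\circ\operatorname{ord}$.

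**Corollary 3.** *We have $Z^1(W,\widehat T)_\Lambda=\bigcup_K\operatorname{Spec}\Lambda[G/K]$, and the action of $\widehat T$ is given by the grading $\operatorname{ord}$.*

*Proof.* Apply the above with $N=R^\times$ for a $\Lambda$-algebra $R$. It remains to check that the cocycles in (D) are exactly the locally constant ones. A locally constant cocycle clearly satisfies the condition in (D).

Conversely, let $\rho$ be as in (D). Its restriction to $W_F$ is a homomorphism to an abelian group and has closed kernel, so it factors through $W_F^{\rm ab}=F^\times$. It kills an open subgroup of wild inertia, whose image in $F^\times$ is open by (B). So $\rho$ is trivial on an open subgroup of $W$, and hence is locally constant. ∎

*Remark.* If $N$ is divisible, the exact sequence $1\to T(E)\to G\to L$ and Proposition 2 give $H^1(W,\operatorname{Hom}(L,N))\cong\operatorname{Hom}_{\rm sm}(T(E),N)$. For $N=\mathbb C^\times$ this is Langlands' theorem for tori.

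## 5. Sheaves on $\mathrm{Par}$ as graded modules

Put $\mathrm{Par}_K=[\operatorname{Spec}\Lambda[G/K]\,/\,\widehat T]$. It is the open and closed substack of $\mathrm{Par}$ on which $e_K=1$. Write $\mathcal O_K(\lambda)=e_K\mathcal O(\lambda)$ for the corresponding direct summand of the line bundle $\mathcal O(\lambda)$.

By Corollary 3, each $g\in G$ is a section of $\mathcal O(\operatorname{ord}g)$, and

$$\bigoplus_{\mu\in L}\Gamma(\mathrm{Par}_K,\mathcal O(\mu))=\Lambda[G/K]$$

as graded rings. As for any quotient of an affine scheme by a split torus, $D(\mathrm{Par}_K)$ is the derived category of graded modules over this ring.

Choose a neighbourhood basis $K_1\supset K_2\supset\cdots$ of $1$. The orthogonal idempotents $e_{K_1},\ e_{K_2}-e_{K_1},\dots$ decompose $\mathrm{Par}$ as a disjoint union. They also decompose every smooth module as a direct sum, and hence decompose $\mathcal A$ as a product. Matching the factors gives a t-exact equivalence

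$$\Psi\colon D(\mathrm{Par})\xrightarrow{\ \sim\ }D(\mathcal A)=\mathcal D,\qquad \Psi(M)_\mu=\varinjlim_K R\Gamma(\mathrm{Par}_K,M\otimes\mathcal O(\mu)),$$

where the transition maps are extension by zero. We have

$$\Psi(\mathcal O_K(\lambda))=P_K(\lambda),\qquad \Psi(\mathcal O(\lambda))=\varinjlim_K P_K(\lambda)=\mathrm{Wh}(\lambda).$$

The last identification sends $gK$ to $\operatorname{vol}(K)^{-1}1_{gK}$, for the Haar measure with $\operatorname{vol}(K_1)=1$.

It follows that the $\mathcal O_K(\lambda)$ are compact generators of $D(\mathrm{Par})$. So every compact object lies in $\mathrm{Perf}^{\rm qc}(\mathrm{Par})$. Conversely, an object of $\mathrm{Perf}^{\rm qc}(\mathrm{Par})$ is a dualizable object of some $D(\mathrm{Par}_K)$, whose unit is compact, so it is compact. Thus $\mathrm{Perf}^{\rm qc}(\mathrm{Par})=D(\mathrm{Par})^\omega$ is the thick subcategory generated by the $\mathcal O_K(\lambda)$.

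Finally, a morphism $f\colon\mathcal O(\lambda)\to\mathcal O(\mu)$ is a compatible family of elements $f_K\in\Lambda[G/K]$ of degree $\mu-\lambda$. For $A\in\mathcal A$, define *multiplication by $f$* to be the map $A(\lambda)\to A(\mu)$ that equals $f_K$ on $K$-invariants. The morphism $\Psi(f)$ is multiplication by $f$ on $\mathrm{Wh}$.

## 6. The spectral action

It remains to compare $\Phi$ with $\Psi$.

**Lemma 4.** *For $A\in\mathcal A$ and $V\in\operatorname{Rep}(\widehat T\rtimes Q)$,*

$$T_VA=\bigoplus_{\lambda}V_\lambda\otimes A(\lambda),\qquad w(v\otimes a)=wv\otimes c(w,\lambda)\,a\quad(v\in V_\lambda).$$

*This identification is natural in $V$ and $A$, monoidal, and $\operatorname{Rep}(Q)$-linear.*

*Proof.* The modification of $\mathcal E_\mu$ of type $\lambda$ is

$$m_\lambda\colon\mathcal E_\mu|_U\to\mathcal E_{\mu+\lambda}|_U,\qquad t_\mu\mapsto t_{\mu+\lambda}.$$

By (C), the stalk of $T_VA$ at $(\mathcal E_\mu,x)$ is therefore $\bigoplus_\lambda V_\lambda\otimes A_{\mu+\lambda}$, naturally in $V$ and $A$. The $m_\lambda$ commute with the isomorphisms $[g]$, so this is an identification in $\mathcal A$. It is monoidal and $\operatorname{Rep}(Q)$-linear because $m_{\lambda'}m_\lambda=m_{\lambda+\lambda'}$ and $m_0=\mathrm{id}$.

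An element $w\in W$ acts on the stalk by transport of structure. The bundles $\mathcal E_\nu$ are defined over $\operatorname{Spd}k$, where $A$ pulls back to a constant sheaf. So $w$ fixes these bundles and acts trivially on the stalks $A_\nu$. It takes $v$ to $wv$. It takes $m_\lambda$ to the modification $wt_\mu\mapsto wt_{\mu+\lambda}$, which by (2) is

$$t_\mu\mapsto c(w,\lambda)\,t_{\mu+\lambda}.$$

The isomorphism $[c(w,\lambda)]\colon\mathcal E_{\mu+\lambda}\to\mathcal E_{\mu+w\lambda}$ identifies this modification with $m_{w\lambda}$. This gives the formula. ∎

**Proposition 5.** *There are isomorphisms $\mathcal O(\lambda)*A\cong A(\lambda)$, natural in $A\in\mathcal A$, under which every morphism $f\colon\mathcal O(\lambda)\to\mathcal O(\mu)$ acts as multiplication by $f$.*

*Proof.* *Step 1: the isomorphisms.* For $V\in\operatorname{Rep}(\widehat T\rtimes Q)$, property (D1) and Lemma 4 give monoidal isomorphisms

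$$\iota_V\colon\mathcal O(V)*A\xrightarrow{\ \sim\ }\bigoplus_\lambda V_\lambda\otimes A(\lambda).$$

They are natural even for maps $u\colon V\to V'$ that are only $\widehat T$-linear. To see this, factor $u$ as

$$V\longrightarrow\Lambda[Q]\otimes V\longrightarrow V',\qquad v\mapsto1\otimes v,\qquad \sigma\otimes v\mapsto\sigma u(\sigma^{-1}v).$$

The first map commutes with $\iota$ by $\operatorname{Rep}(Q)$-linearity. The second commutes with $\iota$ because it is $\widehat T\rtimes Q$-linear.

For $\lambda\in L$, let $V^\lambda=\bigoplus_{\nu\in Q\lambda}\Lambda v_\nu$, where $v_\nu$ has weight $\nu$ and $\sigma v_\nu=v_{\sigma\nu}$. The character $\lambda$ is a $\widehat T$-linear direct summand of $V^\lambda$. A monoidal natural isomorphism extends uniquely to direct summands. So we obtain isomorphisms $\iota_\lambda\colon\mathcal O(\lambda)*A\cong A(\lambda)$, natural in $A$ and compatible with addition in $L$.

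*Step 2: elements of $\Lambda[G]$.* Call $f\colon\mathcal O(\lambda)\to\mathcal O(\mu)$ *good* if it acts as multiplication by $f$ for every $A\in\mathcal A$. Good morphisms are closed under composition and $\Lambda$-linear combinations. By monoidality of $\iota$, they are also closed under tensoring with any $\mathcal O(\nu)$.

By (4), an element $w\in W$ acts on the summand $\mathcal O(\lambda)$ of $\mathcal O(V^\lambda)$ through the morphism

$$c(w,\lambda)\colon\mathcal O(\lambda)\to\mathcal O(w\lambda).$$

Since $\iota_{V^\lambda}$ is $W$-equivariant, Lemma 4 says that this morphism is good. The elements $c(w,\lambda)$ generate $G$, and $c(w,\lambda)^{-1}=c(w,-\lambda)$. So every morphism given by a homogeneous element of $\Lambda[G]$ is good.

*Step 3: general $f$.* Both $f*A$ and multiplication by $f$ are natural in $A$, so it suffices to compare them for the generators $A=P_K(\nu)$. These are compact. By (D2), there is $K'\subset K$ such that $M\mapsto M*A$ factors through restriction to $\mathrm{Par}_{K'}$.

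Lift $f_{K'}$ to an element $f'\in\Lambda[G]$ of degree $\mu-\lambda$. Then $f*A=f'*A$, which is multiplication by $f'$ by Step 2. Since $K'$ acts trivially on $A$, this equals multiplication by $f$. ∎

**Proof of the Theorem.** The functor $\Phi(M)=M*\mathrm{Wh}$ is exact and $\mathrm{Perf}(\mathrm{Par})$-linear by construction. Proposition 5 with $A=\mathrm{Wh}$ shows that $\Phi$ and $\Psi$ are isomorphic on the full subcategory of line bundles $\mathcal O(\lambda)$. They are therefore isomorphic on the direct summands of these line bundles.

Since $\Psi$ is an equivalence, $\Phi$ sends $\mathcal O_K(\lambda)$ to $P_K(\lambda)$ and is bijective on morphisms between these objects. On both sides the objects are projective, so there are no Ext groups in nonzero degree. Hence $\Phi$ is fully faithful on the thick subcategory they generate, which is $\mathrm{Perf}^{\rm qc}(\mathrm{Par})$. This category is idempotent complete, so the essential image is the thick subcategory generated by the $P_K(\lambda)$, which is $\mathcal D^\omega$.

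The ind-extension is thus an equivalence $D(\mathrm{Par})\simeq\mathcal D$. It sends $\mathcal O=\varinjlim_K\mathcal O_K$ to $\varinjlim_K e_K\mathrm{Wh}=\mathrm{Wh}$.

On either side, $H^i(M)=0$ if and only if $\operatorname{Hom}(P,M[i])=0$ for all the projective generators $P$ above. The equivalence matches these generators, so it is t-exact. ∎
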